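\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[Fractional Gierer--Meinhardt system]{Multi-bump ground states of the fractional Gierer--Meinhardt system: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Wei and Yang states that for $s\in[\frac12,1)$, any $k\ge1$ and small $\eps$, the system
\[
(-\Delta)^su+u=\frac{u^2}{v},\qquad(-\Delta)^sv+\eps^{2s}v=u^2\qquad\text{in }\R
\]
has a positive decaying solution with $k$ bumps, placed at a minimum point of an explicit interaction energy. We give a short proof. It inverts one fixed linear operator, the linearization at a single bump, and applies Schauder's theorem once. The bumps are located up to an error that tends to zero.
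\end{abstract}
\maketitle

\section{Introduction}
The subject of this paper is the system
\begin{equation}\label{GM}
\begin{cases}
(-\Delta)^su+u-\dfrac{u^2}{v}=0&\text{in }\R,\\
(-\Delta)^sv+\eps^{2s}v-u^2=0&\text{in }\R,\\
u,v>0,\quad u,v\to0&\text{as }|x|\to\infty,
\end{cases}
\end{equation}
where $\frac12\le s<1$, $\eps>0$ is small, and $(-\Delta)^s$ is the Fourier multiplier $|\xi|^{2s}$.

For $s=1$ these equations describe steady states of the activator--inhibitor model of Gierer and Meinhardt \cite{GM}; the book \cite{WW} surveys the theory. In that case solutions with several bumps were found on the line by Doelman--Gardner--Kaper \cite{DGK} and del Pino--Kowalczyk--Chen \cite{DKC}, and in the plane by del Pino--Kowalczyk--Wei \cite{DKW}.

For $s<1$ the bumps have algebraic tails, so each one interacts with all the others. Wei and Yang \cite{WY} constructed multi-bump solutions of \eqref{GM} by a Lyapunov--Schmidt reduction, using the linear theory of D\'avila--del Pino--Wei \cite{DDW}. The same method was later applied to periodic problems \cite{GWY,MWY}, and inhibitors of order below $\frac12$ are studied in \cite{GMWY}. We know of no other proof of the theorem of \cite{WY}.

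To state that theorem, let $U$ be the even ground state \cite{FL} of
\[
(-\Delta)^sU+U=U^2\quad\text{in }\R,
\]
and put $M=\int U^2$, $N=\int U^3$ and $\kappa_0=\pi^{-1}\Gamma(2-2s)\sin\pi s$. Fix $k\ge1$. For $s>\frac12$ set
\[
\tau_\eps=\frac{2s\sin\frac{\pi}{2s}}{kM}\,\eps^{2s-1},\qquad
\lambda_\eps=\eps^{\frac{1-2s}{4s}},\qquad
F_s(r)=\alpha_sU(r)+\beta_s\eps^{2s-1}r^{2s-1},
\]
and for $s=\frac12$ set
\[
\tau_\eps=\frac{\pi}{kM\log\frac1\eps},\qquad
\lambda_\eps=\Big(\log\frac1\eps\Big)^{\frac12},\qquad
F_s(r)=\alpha_sU(r)+\beta_s\frac{\log r}{\log\frac1\eps}.
\]
The constants $\alpha_s,\beta_s$ are introduced in \cite[(6.7)--(6.8)]{WY} as the leading coefficients of two interaction integrals. Their values are
\[
\alpha_s=M,\qquad
\beta_s=\frac{N}{3k}\cdot\frac{2s\kappa_0\sin\frac\pi{2s}}{2s-1}\quad(s>\tfrac12),\qquad
\beta_{\frac12}=\frac N{3k}.
\]
Let $m=\lfloor k/2\rfloor$ and
\[
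Q_{s,\eta}=\big\{\mathbf q\in\R^m:\ \eta\lambda_\eps<q_i<\lambda_\eps/\eta,\ \ |q_i-q_j|>\eta\lambda_\eps\text{ for }i\ne j\big\}.
\]
Let $P(\mathbf q)$ consist of the points $\pm q_1,\dots,\pm q_m$, together with $0$ if $k$ is odd. The interaction energy is
\[
\Xi_s(\mathbf q)=\sum_{z,z'\in P(\mathbf q),\ z<z'}F_s(z'-z).
\]
For even $k$ this is the function in \cite[(1.9)--(1.10)]{WY}. The following is Theorem 1.1 of \cite{WY}, with the case of odd $k$ written out.

\begin{theorem}\label{main}
Let $s\in[\frac12,1)$ and $k\ge1$, and fix a sufficiently small $\eta>0$. There is $\eps_k>0$ such that for $0<\eps<\eps_k$ the function $\Xi_s$ attains its minimum over $Q_{s,\eta}$, and \eqref{GM} has an even solution $(u_\eps,v_\eps)$ with the following property. For any choice of minimum points $\mathbf q_s=\mathbf q_s(\eps)$,
\begin{align}
&\lim_{\eps\to0}\Big|\tau_\eps^{-1}u_\eps(x)-\sum_{z\in P(\mathbf q_s)}U(x-z)\Big|=0&&\text{uniformly in }x\in\R,\label{limu}\\
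&\lim_{\eps\to0}\ \max_{z\in P(\mathbf q_s)}\big|\tau_\eps^{-1}v_\eps(z+x)-1\big|=0&&\text{locally uniformly in }x.\label{limv}
\end{align}
\end{theorem}

The proof in \cite{WY} linearizes at the sum of all the bumps and obtains an operator with an extra nonlocal term. It establishes a uniform weighted estimate for this operator by contradiction, and continues with a contraction argument and a degree argument. We avoid these steps in three ways.
\begin{enumerate}
\item We use the homogeneity of the system to normalize the inhibitor. This removes the nonlocal term from the linearization.
\item We cut the nonlinearity into $k$ pieces, so that each bump has its own equation. The only operator to invert is $(-\Delta)^s+1-2U$, which depends neither on $\eps$ nor on the centres.
\item We find the profiles and the centres together by Schauder's theorem. This needs size estimates but no Lipschitz estimates.
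\end{enumerate}
One argument covers all $s$ and $k$. Apart from textbook facts, we use only the properties of $U$ in Proposition \ref{FL}, on which \cite{WY} also relies.

The limit \eqref{limu} requires the centres to be known up to $o(1)$, although their distances tend to infinity. The reduced equations in \cite{WY} have relative error $o(1)$, which by itself locates the centres only on the scale $\lambda_\eps$. We obtain relative error $o(1/\lambda_\eps)$, and we show that the limiting energy has a unique, nondegenerate critical point. This gives \eqref{limu} as stated.

Several of these ideas have precedents. The normalization is the one familiar from the shadow system \cite{WW}, and splitting an equation by cut-offs is in the spirit of gluing methods such as \cite{DKW2}. Uniqueness for convex energies of points on a line is in Carrillo--Chipot--Huang \cite{CCH}, but our energy is not convex. We adapt the argument of Calvez--Carrillo \cite{CC} and Calvez--Gallou\"et \cite{CG} for Keller--Segel energies, which combines Jensen's inequality with the equilibrium equations. In those works the convex part of the energy is local, or couples only consecutive points. Here it couples all pairs, and Lemma \ref{flow} supplies the additional step.

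Section 2 collects facts about $U$ and the Green function, and Section 3 sets up the problem. Sections 4 and 5 contain the linear theory and the size estimates. In Section 6 we find a fixed point and compute its multipliers. In Section 7 we show that they vanish.

\section{Preliminaries}
We write
\[
A=(-\Delta)^s+1,\qquad p=1+2s\ge2,\qquad a=2+2s=p+1,\qquad b=2-2s\in(0,1].
\]
Constants $C$ are positive and independent of $\eps$, and $X\asymp Y$ means $Y/C\le X\le CY$.

\begin{proposition}[Frank--Lenzmann {\cite[Proposition 1.1 and Section 2]{FL}}]\label{FL}
The function $U\in H^{2s+1}(\R)$ is even, positive and decreasing in $|x|$, and $U(x)+|xU'(x)|\le C(1+|x|)^{-p}$. The kernel of $A-2U$ in $L^2(\R)$ is spanned by $U'$.
\end{proposition}

In particular $U^2$ is even and $O(|x|^{-4})$. So Taylor's formula gives, for fixed $\gamma>0$, $1\le\rho\le r/4$ and $|x|\le\rho$,
\begin{equation}\label{taylor}
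\int_{-\rho}^{\rho}\frac{U^2(z)\,dz}{(r+z-x)^{\gamma}}=\frac{M}{r^{\gamma}}\Big(1+\frac{\gamma x}r+O\Big(\frac{1+x^2}{\rho^2}\Big)\Big).
\end{equation}

Let $G(x)=\frac1\pi\int_0^\infty\frac{\cos x\xi}{1+\xi^{2s}}\,d\xi$ be the Green function of $A$, and let $\kappa_\infty=\pi^{-1}\Gamma(2+2s)\sin\pi s$.

\begin{lemma}\label{green}
The function $G$ is positive and decreasing in $|x|$, and $\int G=1$. For $x>0$:
\begin{itemize}
\item[(a)] $G(x)\le Cx^{-p}$, $|G'(x)|\le Cx^{-b}$, and $r^pG(r)\le Cx^pG(x)$ for $0<r\le x$;
\item[(b)] $-G'(x)=\kappa_\infty x^{-a}(1+o(1/x))$ as $x\to\infty$;
\item[(c)] $-G'(x)=\kappa_0x^{-b}(1+O(x))$ as $x\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $\cos x\xi=\operatorname{Re}e^{ix\xi}$ and rotate the contour to the imaginary axis. With $D(t)=1+2t^{2s}\cos\pi s+t^{4s}$, this gives the classical formula (see \cite{KOH})
\[
G(x)=\frac{\sin\pi s}{\pi}\int_0^\infty\frac{t^{2s}e^{-xt}}{D(t)}\,dt.
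\]
Hence
\[
x^pG(x)=\frac{\sin\pi s}{\pi}\int_0^\infty\frac{t^{2s}e^{-t}}{D(t/x)}\,dt,\qquad
-x^aG'(x)=\frac{\sin\pi s}{\pi}\int_0^\infty\frac{t^{2s+1}e^{-t}}{D(t/x)}\,dt.
\]
Since $D(t)\asymp1+t^{4s}$, we obtain the signs of $G$ and $G'$, part (a), and $-x^bG'(x)\to\kappa_0$ as $x\to0$. By (a), $G$ is integrable, so $\int G=\widehat G(0)=1$.

Part (b) follows from $|1/D(t)-1|\le C(|\cos\pi s|\,t^{2s}+t^{4s})$, because either $2s>1$ or $\cos\pi s=0$.

For $s=\frac12$, part (c) follows from $-\pi G'(x)=\frac1x-\int_0^\infty\frac{e^{-xt}}{1+t^2}\,dt$. For $s>\frac12$ we have
\[
\pi\big(G(0)-G(x)\big)=\text{const}\cdot x^{2s-1}-\int_0^\infty\frac{1-\cos x\xi}{\xi^{2s}(1+\xi^{2s})}\,d\xi .
\]
As $1+\xi^{2s}\ge\xi$, the derivative of the last integral is bounded in absolute value by $\int_0^\infty|\sin x\xi|\,\xi^{-2s}d\xi=Cx^{1-b}$.
\end{proof}

\begin{lemma}\label{tail}
We have $-U'(r)=\kappa_\infty Mr^{-a}(1+o(1/r))$ as $r\to\infty$. Moreover $U\asymp(1+|x|)^{-p}$ and $G*U+U*U\le CU$.
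\end{lemma}

\begin{proof}
In $U'(r)=\int G(r-z)(U^2)'(z)\,dz$, the region $|z|\ge r/4$ contributes $O(r^{-2p-1})$. On the rest we integrate by parts, with boundary terms $O(r^{-3p})$. Thus
\[
U'(r)=\int_{|z|\le r/4}G'(r-z)U^2(z)\,dz+O(r^{-a-2}).
\]
Lemma \ref{green}(b) and \eqref{taylor} give the first claim, and integration gives the second. For $J=G$ or $J=U$, the function $J*U$ is bounded, and by monotonicity $(J*U)(x)\le\|J\|_1U(x/2)+\|U\|_1J(x/2)\le C|x|^{-p}$.
\end{proof}

\section{The scheme of the proof}
We first normalize the inhibitor. Given a positive $u\in H^{2s}(\R)$, put
\begin{equation}\label{defh}
K(x)=\frac{G(\eps x)}{G(\eps)},\qquad h=\frac{K*u^2}{\int u^2},\qquad\omega=\frac{\eps^{2s-1}}{G(\eps)\int u^2}.
\end{equation}
The Green function of $(-\Delta)^s+\eps^{2s}$ is $\eps^{1-2s}G(\eps x)$, so $(-\Delta)^sh+\eps^{2s}h=\omega u^2$. Hence $(\omega u,\omega h)$ solves \eqref{GM} as soon as
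\begin{equation}\label{scalar}
Au=u^2/h.
\end{equation}

Next we fix the scales. Define $\nu$, $L$, $\Theta$ and $\delta$ by
\begin{equation}\label{scales}
\nu=k\kappa_0M\tau_\eps,\qquad\Theta=\kappa_\infty M^2L^{-a}=\frac{N\nu}{3k}L^{-b},\qquad\delta=L^{-4/3}.
\end{equation}
Then $L$ is a constant multiple of $\lambda_\eps$, and
\[
\nu\asymp L^{-4s}\le L^{-2},\qquad\eps L=o(1/L),\qquad\delta=o(1/L).
\]

Let $\mathbb S=\{d\in\R^k:d_{k+1-i}=-d_i\text{ for all }i\}$ and $\Lambda=\{d\in\mathbb S:d_1<\dots<d_k\}$. The limiting energy of points $d_1<\dots<d_k$ is
\[
E(d)=\sum_{i<j}f(d_j-d_i),\qquad f(r)=\int_1^r(t^{-b}-t^{-a})\,dt.
\]
Since $f\ge0$ and $f\to\infty$ at $0$ and at $\infty$, $E$ has a minimum point $d^*$ on $\Lambda$. By symmetry $\nabla E(d^*)\in\mathbb S$, and therefore $\nabla E(d^*)=0$.

The unknowns $(\phi,y)$ range over the closed convex set
\[
\mathcal D=\big\{(\phi,y)\in C_0(\R)^k\times\mathbb S:\ |\phi_i|\le\delta U,\ \ \phi_{k+1-i}(x)=\phi_i(-x),\ \ |y|\le1\big\}.
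\]
To each of them we associate
\[
q=Ld^*+y\in\R^k,\qquad U_i=U(\cdot-q_i),\qquad u=\sum_{i=1}^k(U+\phi_i)(\cdot-q_i),
\]
and the function $h$ given by \eqref{defh}. Both $u$ and $h$ are even, positive and continuous. From now on $\eps$ is small, and all $O$ and $o$ terms refer to $\eps\to0$ and are uniform on $\mathcal D$.

Fix $R\ge1$ and a small constant multiple $\ell$ of $L$ such that $|q_i|\le RL/2$ and $q_{i+1}-q_i\ge4\ell$ on $\mathcal D$. Let $\chi_i$ be the indicator function of the set of points closer to $q_i$ than to any other $q_j$. Thus $\chi_i=1$ on $(q_i-2\ell,q_i+2\ell)$. Fix also a bounded odd function $Z$, supported in $[-1,1]$, with $\int ZU'=1$. We shall solve
\begin{equation}\label{split}
A(U+\phi_i)=\Big(\frac{\chi_iu^2}{h}\Big)(q_i+\cdot)-c_iZ,\qquad i=1,\dots,k,
\end{equation}
with real multipliers $c_i$. If they all vanish, translating these equations and adding them gives \eqref{scalar}. An equivalent form of \eqref{split} is
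\begin{equation}\label{defg}
(A-2U)\phi_i=g_i-c_iZ,\qquad g_i:=\Big(\frac{\chi_iu^2}{h}\Big)(q_i+\cdot)-U^2-2U\phi_i.
\end{equation}
We therefore define $c=(c_1,\dots,c_k)$ on $\mathcal D$ by $c_i=\int g_iU'$.

\section{The linear operator}
\begin{lemma}\label{linear}
There is a bounded linear map $\mathcal T:L^2(\R)\to H^{2s}(\R)$, commuting with the reflection $x\mapsto-x$, such that
\[
(A-2U)\mathcal Tg=g-\Big(\int gU'\Big)Z.
\]
It satisfies $\|\mathcal Tg\|_\infty\le C\|g\|_2$, and $|g|\le U$ implies $|\mathcal Tg|\le CU$.
\end{lemma}

\begin{proof}
The self-adjoint operator $A-2U$ is a compact perturbation of the isomorphism $A:H^{2s}\to L^2$. By Proposition \ref{FL} its range is the orthogonal complement of $U'$. Let $\mathcal Tg$ be the unique solution orthogonal to $U'$. Uniqueness gives the reflection property, and $H^{2s}\subset H^1\subset L^\infty$ gives the first bound. If $|g|\le U$, then $\mathcal Tg$ is bounded by a constant, so the equation gives $|A\mathcal Tg|\le CU$. Hence $|\mathcal Tg|\le C\,G*U\le CU$.
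\end{proof}

\section{Basic estimates}
We begin with the kernel $K$. Integrating Lemma \ref{green}(c) gives $G(\eps)=\frac1\pi\log\frac1\eps+O(1)$ for $s=\frac12$. For $s>\frac12$ it gives $G(\eps)=G(0)+O(\eps^{2s-1})$, where $G(0)=(2s\sin\frac\pi{2s})^{-1}$. In both cases
\begin{equation}\label{nu}
\kappa_0\eps^{2s-1}/G(\eps)=\nu(1+O(\nu)).
\end{equation}
Lemma \ref{green} now yields
\begin{equation}\label{K1}
|K'(x)|\le C\nu x^{-b}\ \ (x>0),\qquad -K'(x)=\nu x^{-b}(1+o(1/L))\ \ (0<x\le2RL).
\end{equation}
Since $K(1)=1$, for $0<x\le2RL$ we get
\[
|K(x)-1|\le C\nu L^{1-b}|\log x|\le CL^{-2}|\log x|.
\]
Together with Lemma \ref{green}(a), this gives
\begin{equation}\label{K2}
\|K-1\|_{L^2(-2RL,2RL)}=o(\delta),\qquad K(x)\ge C^{-1}(L/x)^p\quad(x\ge L).
\end{equation}

\begin{lemma}\label{size}
For $(\phi,y)\in\mathcal D$:
\begin{itemize}
\item[(a)] $\|u^2-\sum_jU_j^2\|_1=O(\delta)$, and so $\int u^2=kM+O(\delta)$;
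\item[(b)] $h=1+o(\delta)$ on $[-RL,RL]$, and $u/h\le CL^{-p}$ where $\min_j|x-q_j|\ge\ell$;
\item[(c)] $|g_i|\le o(\delta)U$ on $\R$, and $|g_i(x)|\le CL^{-p}U(x)$ for $|x|\ge\ell$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We have $u=(1+O(\delta))\sum_jU_j$, and $\int U_iU_j\le CL^{-p}$ for $i\ne j$ by Lemma \ref{tail}.

(b) Let $|x|\le RL$. If $|x-z|>2RL$, then $|z|>RL$ and $0<K(x-z)<1$. So by \eqref{K2},
\[
|h(x)-1|\int u^2\le\|K-1\|_{L^2(-2RL,2RL)}\|u^2\|_2+\int_{|z|>RL}u^2=o(\delta)+O(L^{-3}).
\]
Since $u\le CL^{-p}$ where $\min_j|x-q_j|\ge\ell$, both claims follow for $|x|\le RL$. Now let $|x|>RL$. At least half of the mass of $u^2$ lies in $[-RL,RL]$, so $h(x)\ge\frac12K(2x)\ge C^{-1}(L/|x|)^p$, while $u(x)\le C|x|^{-p}$.

(c) We have $\chi_iu\le2kU_i$, so the bound for $|x|\ge\ell$ follows from (b). For the remaining $x$, write $u(q_i+\cdot)=U+\phi_i+w_i$. Then
\begin{equation}\label{w}
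0\le w_i\le CL^{-p}\le CU\quad\text{on }[-2\ell,2\ell].
\end{equation}
On this interval, with $u$ and $h$ evaluated at $q_i+x$,
\[
|g_i|=\big|(h^{-1}-1)u^2+(\phi_i+w_i)^2+2Uw_i\big|\le C\big(o(\delta)+\delta^2+L^{-p}\big)U.\qedhere
\]
\end{proof}

\section{The finite-dimensional reduction}
\begin{proposition}\label{fixed}
There is $(\phi,y)\in\mathcal D$ such that $\phi_i=\mathcal Tg_i$ for all $i$, so that \eqref{split} holds. Moreover $c\cdot y\ge0$, and $c=0$ if $|y|<1$.
\end{proposition}

\begin{proof}
Consider the map
\[
(\phi,y)\longmapsto\Big(\mathcal Tg_1,\dots,\mathcal Tg_k,\ \frac{y+c}{\max\{1,|y+c|\}}\Big).
\]
As $u$ and $h$ are even, $g_{k+1-i}(x)=g_i(-x)$ and $c\in\mathbb S$. By Lemmas \ref{linear} and \ref{size}(c), the map sends $\mathcal D$ into itself.

Along a convergent sequence in $\mathcal D$, the functions $u$ and $h$ converge uniformly. So each $g_i$ converges almost everywhere, and hence in $L^2$, because $|g_i|\le U$. Thus the map is continuous. The functions $\mathcal Tg_i$ are bounded in $H^1$ and dominated by $U$, so the image is relatively compact.

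Schauder's theorem gives a fixed point. There $c=(\max\{1,|y+c|\}-1)y$, and $|y|<1$ forces $|y+c|<1$.
\end{proof}

We now compute $c_i$ at this fixed point. For the rest of the section we fix $i$ and move the origin to $q_i$, so that $q_i=0$. Put
\[
\psi^o(x)=\psi(x)-\psi(-x),\qquad\Sigma_\gamma=\sum_{j\ne i}\frac{\sgn q_j}{|q_j|^{\gamma}}.
\]
One lemma describes the effect of the other bumps through both equations.

\begin{lemma}\label{far}
Let $(J,\kappa,\gamma)$ be $(G,\kappa_\infty,a)$ or $(K,\nu,b)$. Suppose that $\psi=0$ on $(-2\ell,2\ell)$ and $\|\psi-\sum_{j\ne i}U_j^2\|_1=O(\delta)$. Then for $|x|\le\ell$,
\[
|(J*\psi)^o(x)|\le CL^{-a}|x|,\qquad(J*\psi)^o(x)=2\kappa M\Sigma_\gamma\,x+o(L^{-a-1})(1+|x|)^3.
\]
\end{lemma}

\begin{proof}
In both cases $\kappa L^{-\gamma}\asymp L^{-a}$. By Lemma \ref{green}(b) and \eqref{K1}, we have $|J'(z)|\le CL^{-a}$ for $|z|\ge\ell$, and $-J'(z)=\kappa z^{-\gamma}+o(L^{-a-1})$ for $\ell\le z\le2RL$. So for $|x|\le\ell$,
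\[
(J*\psi)'(x)=\int J'(x-z)\psi(z)\,dz=O(L^{-a}),
\]
which gives the first claim. Replacing $\psi$ in this integral by $\sum_{j\ne i}U_j^2\mathbf 1_{\{|z-q_j|\le\ell\}}$ changes it by $O(\delta L^{-a})$. Then \eqref{taylor} gives
\[
(J*\psi)'(x)=\kappa M\sum_{j\ne i}\frac{\sgn q_j}{|q_j|^\gamma}\Big(1+\frac{\gamma x}{q_j}\Big)+o(L^{-a-1})(1+x^2).
\]
On integrating from $-x$ to $x$, the linear term drops out.
\end{proof}

\begin{proposition}\label{force}
At the fixed point, $c_i=-\Theta\big(\partial_iE(d^*+y/L)+o(1/L)\big)$.
\end{proposition}

\begin{proof}
We drop the index from $\phi_i$, $g_i$ and $w_i$. Since $U'$ is odd, $c_i=\frac12\int g^oU'$, so only odd parts matter. Let $\mu=\|\phi^o\|_\infty$. Split $h=h_1+h_2$, where
\[
h_1=\frac{K*\rho}{\int u^2},\qquad h_2=\frac{K*(u^2-\rho)}{\int u^2},\qquad\rho=u^2\mathbf 1_{(-2\ell,2\ell)}.
\]

\emph{Step 1: the other bumps.} By \eqref{split}, $Aw$ vanishes on $(-2\ell,2\ell)$. By \eqref{defg},
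\[
Aw=\sum_{j\ne i}(U^2+2U\phi_j+g_j-c_jZ)(\cdot-q_j).
\]
In view of Lemma \ref{size}, we may apply Lemma \ref{far} to $w=G*Aw$ and to $K*(u^2-\rho)$. For $|x|\le\ell$ we obtain $|w^o|+|h_2^o|\le CL^{-a}|x|$ and
\begin{equation}\label{fields}
\big|w^o-2\kappa_\infty M\Sigma_a\,x\big|+\Big|h_2^o-\frac{2\nu}k\Sigma_b\,x\Big|\le o(L^{-a-1})(1+|x|)^3.
\end{equation}

\emph{Step 2: the bump itself.} By \eqref{w}, the bound $|w^o|\le CL^{-a}|x|$ extends to $|x|\le2\ell$. Hence $|\rho^o|\le CU(\mu+L^{-a}|x|)$. Since $\int\rho^o=0$, we have $(K*\rho)^o=(K-1)*\rho^o$. As $(1+|x|)U\in L^2$, the Cauchy--Schwarz inequality and \eqref{K2} give
\[
|h_1^o|\le C\delta(\mu+L^{-a})\quad\text{on }[-\ell,\ell].
\]

\emph{Step 3: the odd part of $\phi$.} On $[-\ell,\ell]$ put $\theta=\delta U+L^{-p}$. There $\theta\le C\min\{\delta,U\}$ and $\|\theta\|_{L^2(-\ell,\ell)}\le C\delta$, and
\[
g=\frac{(U+\phi+w)^2}{h}-U^2-2U\phi .
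\]
Regard the right side as a function of the three numbers $\phi,w,h$ in the box $|\phi|\le\delta U$, $0\le w\le CL^{-p}$, $|h-1|\le\delta$. Its partial derivatives are $O(\theta)$, $2U+O(\theta)$ and $-U^2+O(\theta)$. Since $U$ is even, the mean value theorem and Steps 1 and 2 give
\begin{equation}\label{godd}
\big|g^o-2Uw^o+U^2h_2^o\big|\le C\theta\big(\mu+L^{-a}(1+|x|)\big)\quad\text{on }[-\ell,\ell].
\end{equation}
Outside this interval $|g|\le CL^{-p}U$. Altogether $\|g^o\|_2\le C\delta\mu+CL^{-a}$. But $\phi^o=\mathcal Tg^o$, so $\mu\le C\|g^o\|_2$. Therefore $\mu\le CL^{-a}$.

\emph{Step 4: conclusion.} The right side of \eqref{godd} is now at most $C\delta L^{-a}(1+|x|)$. Also $(1+|x|)U'\in L^1$ and $\int_{|x|>\ell}|gU'|\le CL^{-3p}$. Hence
\[
c_i=\frac12\int_{-\ell}^{\ell}\big(2Uw^o-U^2h_2^o\big)U'+O(\delta L^{-a}).
\]
Insert \eqref{fields}, and use $|UU'|\le C(1+|x|)^{-5}$, $\int2xUU'=-M$ and $\int xU^2U'=-N/3$. The result is
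\[
c_i=\frac{N\nu}{3k}\Sigma_b-\kappa_\infty M^2\Sigma_a+o(L^{-a-1}).
\]
By \eqref{scales}, the main term is $\Theta(L^b\Sigma_b-L^a\Sigma_a)=-\Theta\,\partial_iE(d^*+y/L)$.
\end{proof}

\section{Solving the reduced problem}
The next lemma replaces convexity of $E$. Its proof removes one point at a time, much as one splits off a vertex in a network flow.

\begin{lemma}\label{flow}
Let $d_1<\dots<d_k$ and $r_{ij}=d_j-d_i$. Suppose that real numbers $\sigma_{ij}$ and $e_{ij}$, $i<j$, satisfy:
\begin{itemize}
\item[(i)] $\sum_{j>i}\sigma_{ij}=\sum_{j<i}\sigma_{ji}$ for each $i$;
\item[(ii)] $r_{ij}\sigma_{ij}$ is nondecreasing in $j$ for each $i$;
\item[(iii)] $e_{il}\ge e_{ij}+e_{jl}$ for $i<j<l$.
\end{itemize}
Then $\sum_{i<j}\sigma_{ij}e_{ij}\ge0$.
\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=1$ being empty. Write $t^\pm=\max\{\pm t,0\}$. By (i), $S:=\sum_j\sigma_{1j}^+=\sum_j\sigma_{1j}^-$. For $j,l\ge2$ put $n_{jl}=\sigma_{1j}^-\sigma_{1l}^+/S$, or $n_{jl}=0$ if $S=0$. Then
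\begin{equation}\label{marg}
\sum_ln_{jl}=\sigma_{1j}^-,\qquad\sum_jn_{jl}=\sigma_{1l}^+.
\end{equation}
By (ii), $n_{jl}=0$ unless $j<l$. So (iii) gives
\[
\sum_j\sigma_{1j}e_{1j}=\sum_{2\le j<l}n_{jl}(e_{1l}-e_{1j})\ge\sum_{2\le j<l}n_{jl}e_{jl}.
\]
It remains to apply the induction hypothesis to $d_2,\dots,d_k$ with the weights $\sigma_{jl}+n_{jl}$. These satisfy (i) by \eqref{marg}. They satisfy (ii) because, for fixed $j$, the number $r_{jl}n_{jl}$ is a nonnegative constant times
\[
\Big(1-\frac{r_{1j}}{r_{1l}}\Big)(r_{1l}\sigma_{1l})^+,
\]
and both factors are nonnegative and nondecreasing in $l>j$.
\end{proof}

\begin{lemma}\label{coercive}
For $d$ in any compact subset of $\Lambda$,
\[
\nabla E(d)\cdot(d-d^*)\ge C^{-1}|d-d^*|^2,
\]
where $C$ depends on the subset. In particular $d^*$ is the only critical point of $E$ in $\Lambda$.
\end{lemma}

\begin{proof}
For $i<j$ let $r_{ij}=d_j^*-d_i^*$ and $t_{ij}=(d_j-d_i)/r_{ij}$. The function $\Psi(t)=t^{1-b}-t^{-b}$ is concave, as $0<b\le1$. We apply Lemma \ref{flow} at $d^*$ with $\sigma_{ij}=f'(r_{ij})$ and $e_{ij}=r_{ij}\Psi(t_{ij})$. Condition (i) says that $\nabla E(d^*)=0$. Condition (ii) holds because $rf'(r)=r^{1-b}-r^{1-a}$ is increasing. Condition (iii) is Jensen's inequality, since $r_{il}t_{il}=r_{ij}t_{ij}+r_{jl}t_{jl}$. We obtain $\sum r_{ij}^{1-b}\Psi(t_{ij})\ge\sum r_{ij}^{1-a}\Psi(t_{ij})$, and so
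\begin{align*}
\nabla E(d)\cdot(d-d^*)&=\sum_{i<j}\Big(r_{ij}^{1-b}\Psi(t_{ij})-r_{ij}^{1-a}t_{ij}^{-a}(t_{ij}-1)\Big)\\
&\ge\sum_{i<j}r_{ij}^{1-a}(t_{ij}-1)\big(t_{ij}^{-b}-t_{ij}^{-a}\big).
\end{align*}
On compact subsets of $(0,\infty)$ we have $(t-1)(t^{-b}-t^{-a})\ge C^{-1}(t-1)^2$. Finally $\sum_{i<j}r_{ij}^2(t_{ij}-1)^2=k|d-d^*|^2$, because the coordinates of $d-d^*$ sum to zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take the fixed point of Proposition \ref{fixed}. Proposition \ref{force} and Lemma \ref{coercive} give
\[
0\le\frac L\Theta\,c\cdot y=-L\,\nabla E(d^*+y/L)\cdot y+o(1)\le-C^{-1}|y|^2+o(1).
\]
Thus $y\to0$, and so $c=0$ for small $\eps$. Hence $u\in H^{2s}$ solves \eqref{scalar}, and $(u_\eps,v_\eps)=(\omega u,\omega h)$ solves \eqref{GM}. Since $u,h\in H^1$ and $u/h$ is bounded, both $u^2$ and $u^2/h$ lie in $H^1$. So $u,h\in H^{2s+1}$, and the equations hold pointwise. By \eqref{nu} and Lemma \ref{size}(a), $\omega/\tau_\eps\to1$. Therefore
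\begin{equation}\label{sharp}
\Big\|\tau_\eps^{-1}u_\eps-\sum_{i=1}^kU(\cdot-Ld_i^*)\Big\|_\infty\to0,\qquad
\sup_{|x|\le RL}\big|\tau_\eps^{-1}v_\eps(x)-1\big|\to0.
\end{equation}

It remains to compare $Ld^*$ with the minimum points of $\Xi_s$. For $\mathbf q\in\overline{Q_{s,\eta}}$, list the points of $P(\mathbf q)$ in increasing order as $Ld_1,\dots,Ld_k$, and write $\Xi_s(\mathbf q)=L\Theta E_\eps(d)$. Then $d$ ranges over a compact set $\Lambda_\eta\subset\Lambda$ that does not depend on $\eps$. We take $\eta$ so small that $d^*$ comes from a point of the open set $Q_{s,\eta}$.

By the choice of $\alpha_s$ and $\beta_s$, Lemma \ref{tail} and \eqref{scales},
\[
F_s'(Lr)=MU'(Lr)+\frac{N\nu}{3k}(Lr)^{-b}=\Theta\big(f'(r)+o(1/L)\big),
\]
locally uniformly in $r>0$. So, uniformly on $\Lambda_\eta$,
\[
\nabla E_\eps=\nabla E+o(1/L),\qquad E_\eps-E_\eps(d^*)=E-E(d^*)+o(1).
\]
Let $d$ be any minimum point of $E_\eps$ on $\Lambda_\eta$. As $d^*$ is the only minimum point of $E$, we have $d\to d^*$. Hence for small $\eps$ all minimum points of $\Xi_s$ on $\overline{Q_{s,\eta}}$ lie in $Q_{s,\eta}$, and $\nabla E_\eps(d)\cdot(d-d^*)=0$. Lemma \ref{coercive} now gives
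\[
|d-d^*|^2\le o(1/L)\,|d-d^*|,
\]
that is, $|Ld-Ld^*|\to0$. Since $U$ is Lipschitz, \eqref{sharp} implies \eqref{limu} and \eqref{limv}.
\end{proof}

\noindent{\bf Remark.} For $s=\frac12$ the centres are explicit. Here $U=2/(1+x^2)$ by \cite{AT}, so $L^2=8k\log\frac1\eps$. The zeros $x_1<\dots<x_k$ of the Hermite polynomial $H_k$ satisfy $\sum_{j\ne i}(x_i-x_j)^{-1}=x_i$ and $\sum_{j\ne i}(x_i-x_j)^{-3}=x_i/2$; see \cite{ABCOP}. Lemma \ref{coercive} then shows that $d_i^*=x_i/\sqrt2$. The bumps therefore sit at $2x_i\sqrt{k\log(1/\eps)}+o(1)$.

\end{document}
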